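\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}
\newtheorem{ex}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Pow}{\mathcal{P}}

\begin{document}

\title{Coding power sets in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sets interpretation uses monadic second-order formulas to represent the elements of a structure by sets of nodes in a labeled binary tree. Colcombet and L\"{o}ding \cite{CL} showed that if the lattice of finite subsets of a set $E$ is represented by finite sets of nodes, then the elements of $E$ can be definably coded by single nodes. They conjectured that their theorem also holds for arbitrary sets. We prove the conjecture. For interpretations that involve a quotient, we get the same conclusion with parameters. It follows that the power set structure of $\A$ is $\omega$-tree-automatic iff $\A$ is prefix-recognizable. We also show that if the monadic theory of a graph is interpretable in that of a tree, then its finite induced subgraphs have bounded clique-width. One step resembles an argument that Knight, Soskova, and Vatev \cite{KSV} used for interpretations in linear orderings.
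\end{abstract}

\maketitle

\section{Introduction}

Rabin \cite{R69} proved that the monadic theory of the full binary tree is decidable, and he obtained further decidable theories by interpretation. The usual way to treat the monadic theory of a structure $\A$ is to represent its elements by nodes, so that its subsets become sets of nodes. There is a more liberal way. We may represent the subsets of $\A$ by sets of nodes in any manner at all, provided that inclusion and the relations of $\A$ are definable. A single element of $\A$ may then be represented by an infinite set, spread over the whole tree. Does this reach any new structures?

Colcombet and L\"{o}ding \cite{CL} showed that it does not when all of the sets involved are finite. They noted that their proof depends on finiteness, and they conjectured \cite[\S 2.3]{CL} that the result remains true for arbitrary sets. We prove their conjecture, for all labeled binary trees, with a coding formula that does not depend on the tree. We are not aware of an earlier proof. Related work on reparameterizing monadic formulas by tuples of points is in \cite{GLN}, for finite trees, and in \cite{Ra}, for countable chains.

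Part of our argument resembles an idea of Knight, Soskova, and Vatev \cite{KSV}, who showed that graphs are not uniformly interpreted in their Friedman--Stanley orderings. In a linear ordering, the type of a tuple is assembled from the types of intervals. They found tuples of the same type representing different elements, and they moved one from the left of the other to the right, making a change that the interpreting formulas could not detect. We test an interpretation in a similar way, with pieces of a tree in place of intervals. Our trees are rigid, so where \cite{KSV} uses automorphisms, we use substitution and Ramsey's Theorem. The parallel is closest in Lemma \ref{branch}. The composition of monadic types goes back to Shelah \cite{Sh} and his predecessors, and it was applied to non-interpretability in \cite{GS} and \cite{LS}.

The rest of this section has definitions, the theorem of Colcombet and L\"{o}ding, and an example showing what goes wrong for infinite sets. In Section 2, we attach to each element of $\A$ a path in the tree, which may be finite or infinite. This is enough for the result on clique-width. In Section 3, we replace paths by nodes, first with parameters and then without.

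\subsection{Conventions}

Languages are finite and relational. A \emph{tree} $t$ is a non-empty set $T\subseteq 2^{<\omega}$, closed under initial segments, with the two successor relations and with labels from a fixed finite alphabet. The labeling is arbitrary. We write $\varepsilon$ for the root and $\sqsubseteq$ for the initial segment relation. For $v\in T$, let
\[T_v=\{w\in T: v\sqsubseteq w\},\qquad O_v=T\setminus T_v.\]
We identify a branch with its set of nodes. For $X,X',U\subseteq T$, let
\[X[X'/U]=(X\setminus U)\cup(X'\cap U).\]
Formulas about trees are monadic second-order. Recall that such formulas can define $\sqsubseteq$ and can say that a set is finite.

We use three facts about Polish spaces \cite[8.38, 13.6, 14.12]{Ke}. A Borel function has a continuous restriction to some comeager set. An uncountable Borel set has size $2^{\aleph_0}$. A function with analytic graph is Borel.

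\subsection{Sets interpretations}

\begin{defn}
A \emph{sets interpretation} of $\mathcal{M}=(M,R_i)$ in a structure $\mathcal{N}$ is a tuple of monadic formulas defining a family $D$ of subsets of $\mathcal{N}$, relations $R_i^*$ on $D$, and a congruence $\approx$, such that $(D,R_i^*)/_\approx\cong\mathcal{M}$. It is \emph{injective} if $\approx$ is equality. A \emph{point interpretation} is a tuple of monadic formulas defining a copy of $\mathcal{M}$ on a set of elements of $\mathcal{N}$.
\end{defn}

In \cite{CL}, the term ``sets interpretation'' refers to the injective ones. The structures with a sets interpretation in the unlabeled full binary tree are the \emph{$\omega$-tree-automatic} structures \cite{B99,CL}. Allowing tuples of sets adds nothing here, since we can code $(X,Y)$ by $X0\cup Y1$. The structures with a point interpretation in this tree are the \emph{prefix-recognizable} structures \cite{B01}.

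\begin{defn}
For a structure $\A$ with universe $E$, the \emph{power set structure} $\Pow(\A)$ consists of all subsets of $E$, with inclusion, and with the relations of $\A$ placed on the singletons.
\end{defn}

The first-order theory of $\Pow(\A)$ amounts to the monadic theory of $\A$. A point interpretation of $\A$ clearly yields an injective sets interpretation of $\Pow(\A)$. Our subject is the converse.

\subsection{Finite sets interpretations}

In a \emph{finite sets interpretation}, all set variables, free or bound, range over finite sets. Here is the main result of \cite{CL}.

\begin{thm}[Colcombet--L\"{o}ding]
\label{CLthm}
For each injective finite sets interpretation, there is a weak monadic formula $Code(X,x)$ with the following property. In any tree where the interpretation gives the lattice of finite subsets of some set, $Code$ defines an injection from the atoms of the lattice to the nodes.
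\end{thm}

Their proof locates each atom in the tree, shows that the locations are sparsely distributed, and then spreads out the atoms by means of a flow. We follow this plan for atoms located at nodes. In particular, Lemmas \ref{grid}, \ref{zones}, and \ref{routing} are versions of their steps, which we prove in the form that we need. The main new work concerns atoms located on infinite branches.

\subsection{Sample interpretation}

\begin{ex}
\label{branches}
In the full binary tree, represent a finite set of infinite branches by its union. These unions form a definable family: they are the sets that are closed under initial segments and have no maximal node and only finitely many branching nodes. We get an injective sets interpretation of the lattice of finite subsets of $2^\omega$. It has more atoms than there are nodes.
\end{ex}

Thus, once infinite sets of nodes are allowed, an argument that considers only finite sets of atoms cannot succeed. We will use a set of atoms that is generic along a branch, in the sense of Baire category.

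\section{Locating points in a tree}

Throughout this section, we fix formulas that give a sets interpretation, in a tree $t$, of a structure $(\mathcal{B},\subseteq,\ldots)$, where $\mathcal{B}$ is a family of subsets of $E$ that includes all finite subsets. The elements of $E$ are \emph{points}, and the members of $D$ are \emph{names}. We write $\nu(Y)$ for the subset of $E$ named by $Y$. A name of a singleton $\{a\}$ is a \emph{point name}, or a \emph{name of $a$}.

Choose $r\geq 1$ bounding the quantifier ranks of formulas for the set of names, the set of point names, $\approx$, and the relations of the interpretation. All constants and defining formulas obtained below depend only on the given formulas, and not on $t$.

\subsection{The relations $\sim_U$}

A \emph{piece} is a set of the form $T_u$, or of the form $T_u\setminus T_v$, where $u\sqsubseteq v$. In particular, $T$ and $O_v$ are pieces. We regard a non-empty piece as a substructure of $t$, with a unary predicate marking $u$. For $T_u\setminus T_v$, we also mark the parent of $v$, using one of two predicates according to whether $v$ is a left or right child.

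\begin{defn}
The \emph{type} of a tuple of sets $\bar{X}$ on a piece $U$ is the set of formulas of rank at most $r$ true of $\bar{X}\cap U$ in $U$. We write $\bar{X}\sim_U\bar{X}'$ if the two tuples have the same type on $U$.
\end{defn}

Let $c\geq 2$ bound the number of types of tuples of length at most $3$, over all pieces of all trees. The type of a tuple determines the type of any tuple obtained by deleting, repeating, or permuting entries. The next lemma is standard (see \cite{Sh,G}).

\begin{lem}
\label{comp}
\
\begin{enumerate}
\item Let $U_i$, for $i\in I$, be disjoint pieces contained in a piece $U$. If $\bar{X}\sim_{U_i}\bar{X}'$ for all $i$, and the tuples agree on the rest of $U$, then $\bar{X}\sim_U\bar{X}'$.
\item There is an associative product such that for $u\sqsubset v\sqsubset w$, the type of $\bar{X}$ on $T_u\setminus T_w$ is the product of its types on $T_u\setminus T_v$ and $T_v\setminus T_w$.
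\item For $u_0\sqsubset u_1\sqsubset\cdots$, the type of $\bar{X}$ on $T_{u_0}$ is given by a fixed Borel function of the sequence of its types on the pieces $T_{u_n}\setminus T_{u_{n+1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), play the Ehrenfeucht--Fra\"{\i}ss\'{e} game separately on each $U_i$, and copy moves on the rest of $U$. The marks ensure that edges entering or leaving $U_i$ are respected. Playing piece by piece also shows that finite and infinite concatenation are well defined on types. By Ramsey's Theorem, any infinite sequence of types can be grouped into finite products so as to have the form $\sigma,\tau,\tau,\ldots$, and then $(\sigma,\tau)$ determines the value. The existence of such a grouping is an analytic condition. So, the function in (3) has analytic graph.
\end{proof}

\subsection{Wide and narrow names}

Let $U$ be $T_v$ or $O_v$, and let $X$ be a point name. If $X'\sim_U X$, then $X[X'/U]$ is again a point name.

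\begin{defn}
We say that $X$ is \emph{$k$-wide} on $U$ if the sets $X[X'/U]$, for $X'\sim_U X$, name at least $k$ different points.
\end{defn}

\begin{lem}
\label{grid}
There is a constant $k\geq 3$ such that no point name is $k$-wide on both $T_v$ and $O_v$, for any $v$.
\end{lem}

\begin{proof}
Take $\ell\geq 3$ with $2^{\ell^2}>c^{2\ell}$. Take $k$ such that any coloring of the pairs from a $k$-element set with $c$ colors has a homogeneous set of size $\ell$. Suppose that $X$ is $k$-wide on both sides. We get $I_1,\ldots,I_\ell\subseteq T_v$, each having the type of $X$ on $T_v$, such that the sets $X[I_i/T_v]$ name different points, and $(I_i,I_{i'})$ has the same type for all $i<i'$. We get $J_1,\ldots,J_\ell\subseteq O_v$ with the corresponding properties. Each $X_{ij}=I_i\cup J_j$ is a point name.

We check that these name $\ell^2$ different points. Since $(J_j,J_j)\sim_{O_v}(X,X)$, we have $X_{ij}\not\approx X_{i'j}$ for $i\neq i'$. Similarly, $X_{ij}\not\approx X_{ij'}$ for $j\neq j'$. If $X_{ij}\approx X_{i'j'}$, where $i<i'$, then homogeneity gives $X_{1j}\approx X_{2j'}$ and $X_{1j}\approx X_{3j'}$. Then $X_{2j'}\approx X_{3j'}$, which we have ruled out.

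Each of the $2^{\ell^2}$ sets of these points has a name $Y$. By Lemma \ref{comp}, the set is determined by the types of the pairs $(I_i,Y)$ on $T_v$ and $(J_j,Y)$ on $O_v$. This allows only $c^{2\ell}$ sets, a contradiction.
\end{proof}

Fix this $k$. We now say \emph{wide} for $k$-wide, and \emph{narrow} for not wide.

\begin{lem}
\label{reps}
Let $U$ be $T_v$ or $O_v$. There is a family $R_U$ of at most $c^2k$ subsets of $U$ such that for each point name $X$ that is narrow on $U$, we have $X\approx X[W/U]$ for some $W\in R_U$.
\end{lem}

\begin{proof}
Divide the point names that are narrow on $U$ into classes, according to their types on $U$ and on $T\setminus U$. From each class, choose one name $X_0$. Put into $R_U$ fewer than $k$ sets $W$, such that every $X_0[X'/U]$ with $X'\sim_U X_0$ is equivalent to one of the sets $X_0[W/U]$.

If $X$ is in the class of $X_0$, then $X_0[X/U]\approx X_0[W/U]$ for one of these $W$. This pair agrees with $(X,X[W/U])$ on $U$, and it has the same type on $T\setminus U$. Therefore, $X\approx X[W/U]$.
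\end{proof}

We fix any families $R_U$ with the properties in Lemma \ref{reps}.

\begin{defn}
Let $E_\varepsilon=E$. For $v\neq\varepsilon$, let $E_v$ be the set of points all of whose names are wide on $T_v$. The \emph{path} of a point $a$ is $\{v:a\in E_v\}$.
\end{defn}

The relation ``$X$ names a point of $E_v$'' is definable. The next lemma shows, in particular, that the path of a point is either an infinite branch or a finite path starting at the root.

\begin{lem}
\label{paths}
\
\begin{enumerate}
\item If $u\sqsubseteq v$, then $E_v\subseteq E_u$. If $u,v$ are incomparable, then $E_u\cap E_v=\emptyset$.
\item Each point in $E_v$ has a name $X$ with $X\cap O_v\in R_{O_v}$.
\item Each point not in $E_v$ has a name $X$ with $X\cap T_v\in R_{T_v}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{comp}(1), a name that is wide on $T_v$ is wide on $T_u$ if $u\sqsubseteq v$, and it is wide on $O_u$ if $u,v$ are incomparable. With Lemma \ref{grid}, this gives (1). Every name of a point in $E_v$ is narrow on $O_v$; for $v=\varepsilon$, this is because $O_v$ is empty. A point outside $E_v$ has some name that is narrow on $T_v$. Now, (2) and (3) follow from Lemma \ref{reps}.
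\end{proof}

\subsection{Exchanging parts of names}

\begin{defn}
The \emph{profile} of a set $Y$ on $U$ consists of the type of $Y$ on $U$ and the function taking each $W\in R_U$ to the type of $(W,Y)$ on $U$. The \emph{state} of $Y$ at $v$ is the pair of its profiles on $O_v$ and $T_v$.
\end{defn}

At each node, there are at most $C=c^{2(c^2k+1)}$ states.

\begin{lem}
\label{exchange}
Let $Y$ be a name, and let $Y'\subseteq T$.
\begin{enumerate}
\item If $Y,Y'$ have the same profile on $T_v$, then $Y[Y'/T_v]$ names a set that agrees with $\nu(Y)$ outside $E_v$.
\item If $Y,Y'$ have the same profile on $O_v$, then $Y[Y'/O_v]$ names a set that agrees with $\nu(Y)$ on $E_v$.
\item If $Y'$ is a name with the same state as $Y$ at $v$, then $Y[Y'/T_v]$ also has this state, and it names $(\nu(Y)\setminus E_v)\cup(\nu(Y')\cap E_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $Y''=Y[Y'/T_v]$. Since $Y''\sim_T Y$, this is a name. Given $a\notin E_v$, take a name $X$ of $a$ with $X\cap T_v\in R_{T_v}$. The pairs $(X,Y)$ and $(X,Y'')$ have the same type on $T_v$, and they agree on $O_v$. Hence, $a\in\nu(Y)$ iff $a\in\nu(Y'')$. The proof of (2) is symmetric. For (3), use both parts, noting that $Y[Y'/T_v]=Y'[Y/O_v]$.
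\end{proof}

A \emph{zone} is a non-empty finite connected set $Z\subseteq T$. Its \emph{top} is its $\sqsubseteq$-least node. An \emph{exit} is a node outside $Z$ whose parent is in $Z$. The \emph{boundary} $\partial Z$ consists of the exits, together with the top if this is not $\varepsilon$.

\begin{lem}
\label{zones}
For any zone $Z$, the number of points whose path is finite and ends in $Z$ is at most $|Z|+|\partial Z|\log_2 C$.
\end{lem}

\begin{proof}
Let $F$ be a finite set of such points, and let $u$ be the top of $Z$. Then $F\subseteq E_u$, and $F\cap E_w=\emptyset$ for each exit $w$. Suppose that names $Y,Y'$ agree on $Z$ and have the same states at the nodes of $\partial Z$. We turn $Y$ into $Y'$ by substituting on $O_u$ and on the sets $T_w$, one at a time. By Lemma \ref{exchange}(1) and (2), no step changes which points of $F$ are in the set named. Since each subset of $F$ has a name, $2^{|F|}\leq 2^{|Z|}C^{|\partial Z|}$.
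\end{proof}

\subsection{Points with the same infinite path}

In the next proof, we shift a pattern from the even blocks of a branch to the odd blocks without changing its type. This plays the role of the left-to-right move in \cite{KSV}. The use of idempotent types to mix representatives comes from work of Kuske and Lohrey \cite{KL} and of Kaiser, Rubin, and B\'{a}r\'{a}ny \cite{KRB} on $\omega$-words.

\begin{lem}
\label{branch}
There is a constant $N$ such that each infinite branch is the path of fewer than $N$ points.
\end{lem}

\begin{proof}
Suppose that $X_1,\ldots,X_N$ name different points with the same infinite path. Let $Y$ name the set of these points. By Ramsey's Theorem, there are nodes $\varepsilon\sqsubset u_0\sqsubset u_1\sqsubset\cdots$ on the path such that, for all $i,j$, the type $\tau_{ij}$ of $(X_i,X_j,Y)$ on $T_{u_m}\setminus T_{u_n}$ is the same for all $m<n$. Divide $T$ into the blocks
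\[U_0=O_{u_1},\qquad U_n=T_{u_n}\setminus T_{u_{n+1}}\quad(n\geq 1).\]
Let $\sigma_{ij}$ be the type of $(X_i,X_j,Y)$ on $U_0$. Then $\tau_{ij}\tau_{ij}=\tau_{ij}$ and $\sigma_{ij}\tau_{ij}=\sigma_{ij}$. If $N$ is large enough in terms of $c$ and $k$, the finite Ramsey Theorem lets us renumber so that for $i\leq j\leq k$, the pair $(\sigma_{ij},\tau_{ij})$ has one value $(\sigma_0,\tau_0)$ when $i=j$, and one value $(\sigma_1,\tau_1)$ when $i<j$.

For $S\subseteq\omega$, let $X^S$ agree with $X_2$ on the blocks $U_n$ for $n\in S$, and with $X_1$ on the other blocks. On every block, $(X^S,Y)$ has the type of $(X_1,Y)$. So, $X^S$ names one of the $N$ points in $\nu(Y)$. For each $m\geq 1$, consider the set of positive multiples of $2^m$. Two of these sets, say $S\subset S'$, must satisfy $X^S\approx X^{S'}$. The difference $S'\setminus S$ is an infinite set of positive even numbers. After we merge adjacent blocks of type $\tau_0$ beyond $U_0$, the sequence of types of $(X^S,X^{S'},Y)$ is
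\[\sigma_0,\tau_0,\tau_1,\tau_0,\tau_1,\ldots.\]
If we also merge the first two blocks, it is
\[\sigma_0,\tau_1,\tau_0,\tau_1,\tau_0,\ldots.\]
By Lemma \ref{comp}(3), in any triple with one of these two sequences of types, the first two entries are equivalent.

Let $H=\{2,4,6,\ldots\}$. The triple $(X^\emptyset,X^H,Y)$ has the first sequence, and $(X^H,X^{\omega\setminus\{0\}},Y)$ has the second. Therefore,
\[X_1=X^\emptyset\approx X^{\omega\setminus\{0\}}=X_2[X_1/U_0].\]
Now, $X_2$ is narrow on $U_0$, so $X_2[X_i/U_0]\approx X_2[X_j/U_0]$ for some $i<j\leq k$. The type of this pair is the same for all $i<j\leq k$. Taking $i=1$ and $j=2$, we get $X_2[X_1/U_0]\approx X_2$. Then $X_1\approx X_2$, a contradiction.
\end{proof}

\subsection{Interpreting the monadic theory of a graph}

A finite graph has \emph{rank-width} at most $w$ if its vertex set can be split in two repeatedly, down to singletons, so that for each set that occurs, the adjacency matrix between the set and its complement has rank at most $w$ over $\mathbb{F}_2$. A class of finite graphs has bounded rank-width iff it has bounded clique-width \cite{OS}. Seese's conjecture \cite{Se} predicts such a bound for graphs with decidable monadic theory. We obtain the bound whenever the theory is interpreted in that of a tree, even if the model given by the interpretation is non-standard.

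\begin{prop}
\label{width}
Let $\Gamma$ be a graph. If some structure elementarily equivalent to $\Pow(\Gamma)$ has a sets interpretation in a tree, then the finite induced subgraphs of $\Gamma$ have bounded clique-width.
\end{prop}

\begin{proof}
The interpreted structure is an atomic Boolean algebra, with a graph on its set $E$ of atoms. We may view it as a family of subsets of $E$ that includes the finite sets. The graph on $E$ has the same finite induced subgraphs as $\Gamma$, up to isomorphism.

For $a\in E_v$, take a name $X$ with $X\cap O_v\in R_{O_v}$. By Lemmas \ref{comp} and \ref{paths}(3), the set of neighbors of $a$ outside $E_v$ is determined by $X\cap O_v$ and the profile of $X$ on $T_v$. So, the matrix between $E_v$ and its complement has at most $c^2kC$ different rows. By Lemmas \ref{zones} and \ref{branch}, some constant $N'$ bounds the number of points with any one path.

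Let $F\subseteq E$ be finite. Take $d$ so large that for each $v$ of length $d$, all points of $F\cap E_v$ have the same path. For shorter $v$, split $F\cap E_v$ into the set of its points whose path ends at $v$ and the set $F\cap(E_{v0}\cup E_{v1})$. Then split the latter into $F\cap E_{v0}$ and $F\cap E_{v1}$. We ignore missing children and empty sets. The sets left over have size at most $N'$, and we split them arbitrarily. All of the ranks are at most $\max(N',2c^2kC)$.
\end{proof}

\section{Coding points by nodes}

From now on, $\mathcal{B}$ is the full power set of $E$. We will prove the following analogue of Theorem \ref{CLthm}, which is the conjecture of Colcombet and L\"{o}ding.

\begin{thm}[Main Theorem]
\label{main}
For each injective sets interpretation, there is a monadic formula $Code(X,x)$ with the following property. In any tree where the interpretation gives the lattice of all subsets of some set, $Code$ defines an injection from the atoms of the lattice to the nodes.
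\end{thm}

\subsection{Sparse functions}

A function $h:T\rightarrow\omega$ is \emph{$K$-sparse} if for all zones $Z$,
\[h(Z):=\sum_{v\in Z}h(v)\leq |Z|+K|\partial Z|.\]
Such a function is bounded by $3K+1$, so it is coded by a finite tuple of sets. We think of it as placing $h(v)$ tokens on the node $v$.

\begin{lem}
\label{routing}
For each $K\in\omega$, there are formulas that, in any tree, and from any $K$-sparse function $h$, define an injection of $\{(v,i):1\leq i\leq h(v)\}$ into $T$.
\end{lem}

\begin{proof}
Give a zone $Z$ with $m$ exits the \emph{value} $h(Z)-|Z|-Km$. Let $f(v)$ be the maximum of $-K$ and the values of the zones with top $v$. By sparseness, $-K\leq f(v)\leq K$ and $f(\varepsilon)\leq 0$. To form a zone with top $v$, we choose, for each child $w$, either to make $w$ an exit or to attach a zone with top $w$. Hence,
\begin{equation}
\label{flow}
f(v)\geq h(v)-1+\sum_{w\text{ a child of }v}f(w).
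\end{equation}
If $g:T\rightarrow\{-K,\ldots,K\}$ also satisfies (\ref{flow}), then induction on $|Z|$ shows that $g(v)$ is at least the value of any zone $Z$ with top $v$. Thus, $f$ is the least such function, and it is definable from $h$.

On the edge between $v$ and its parent, put wires numbered $1,\ldots,|f(v)|$. They lead toward the parent if $f(v)>0$, and toward $v$ if $f(v)<0$. At each node $v$, make two lists.
\begin{enumerate}
\item The \emph{inputs} are the wires from the parent, then the wires from the children, and then the $h(v)$ tokens.
\item The \emph{outputs} are the node $v$ itself, then the wires to the children, and then the wires to the parent.
\end{enumerate}
The left child comes before the right, and the wires on an edge are listed by number. By (\ref{flow}), and the fact that $f(\varepsilon)\leq 0$, there are at least as many outputs as inputs. Connect the $j^{th}$ input to the $j^{th}$ output. Each token follows the connections until it reaches an output that is a node.

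A token can move toward the root only finitely many times in succession. Suppose that it enters $v$ from the parent, on wire $j$. If $j=1$, it stops at $v$. Otherwise, since no wire leads from $v$ to the parent, it goes on to a child, on a wire with number less than $j$. So, every token stops. Each output is connected to at most one input, so a route can be traced backward, and different tokens stop at different nodes. Finally, the routes are given by reachability in a definable graph on a fixed finite number of copies of $T$, and this is definable.
\end{proof}

\subsection{Interpretations with a quotient}

Before proving Theorem \ref{main}, we prove a version with parameters. This version is easier, and it does not require injectivity.

\begin{thm}
\label{parameters}
For each sets interpretation, there is a formula $Code(X,x,\bar{P})$ with the following property. In any tree where the interpretation gives the lattice of all subsets of a set $E$, there are sets $\bar{P}$ for which $Code$ defines a function on point names that induces an injection of $E$ into $T$.
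\end{thm}

\begin{proof}
The set of infinite branches that are paths of points is definable. It is Borel, by Lemma \ref{comp}(3), applied to the successive nodes of a branch. If it were uncountable, then $E$ would have size at least $2^{\aleph_0}$, and there would be too few names for its subsets. So, we may list these branches as $\beta_0,\beta_1,\ldots$, where the list may be finite.

Choose $w_n\in\beta_n$ lying on no earlier branch in the list. The tails $\beta_n\cap T_{w_n}$ are disjoint. Let $P_0$ be the set of all $w_n$. Then $w_n$ is the last node of $\beta_n$ in $P_0$. Let $p(a)$ be the last node of the path of $a$ if this path is finite, and let $p(a)=w_n$ if the path is $\beta_n$. The function $p$ is definable from $P_0$.

Let $h(v)=|p^{-1}(v)|$. The tails that start in a zone leave it through different exits. By Lemmas \ref{zones} and \ref{branch}, $h$ is $K$-sparse for $K=C+N$. Being bounded, $h$ is definable from $P_0$. Number the points in each set $p^{-1}(v)$. For $1\leq i\leq 3K+1$, let $P_i$ be a name for the set of all points that get number $i$. These parameters define a bijection between points and tokens, and we apply Lemma \ref{routing}.
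\end{proof}

\begin{cor}
\label{automatic}
For any structure $\A$, the following are equivalent.
\begin{enumerate}
\item $\Pow(\A)$ is $\omega$-tree-automatic.
\item $\Pow(\A)$ has an injective sets interpretation in the unlabeled full binary tree.
\item $\A$ is prefix-recognizable.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly, (3) implies (2), and (2) implies (1). Assume (1). There is a formula saying that $\bar{P}$ is as in Theorem \ref{parameters}. By Rabin's Basis Theorem \cite{R72}, a formula that is satisfiable in the full binary tree is satisfied by regular sets, and regular sets are definable. So, we have an injection of the points into $T$ that is defined without parameters. Transferring the relations of $\A$ to its range, we get a point interpretation.
\end{proof}

For example, $\Pow(\alpha,<)$ is $\omega$-tree-automatic only for ordinals $\alpha<\omega^\omega$, since prefix-recognizable structures are word-automatic, and the word-automatic ordinals are those below $\omega^\omega$ \cite{D}. All of these ordinals occur, since the lexicographic ordering on $(1^*0)^n$ has type $\omega^n$.

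\subsection{More on injective interpretations}

We used parameters twice in Theorem \ref{parameters}: to choose a node on each infinite path, and to number the points assigned to one node. We now suppose that the interpretation is injective, and we remove both uses. For $A\subseteq E$, let $Y_A$ be the unique name of $A$.

For any piece $U$, call $W\subseteq U$ \emph{rare} in $U$ if fewer than $k$ subsets of $U$ have the type of $W$. There are at most $ck$ rare sets. By injectivity, a point name $X$ is narrow on $T_v$, or on $O_v$, just in case its restriction to that piece is rare. We may therefore take $R_U$ to be the family of rare sets, and we do so for every piece $U$. Profiles now make sense on all pieces, and the relation ``$Y$ and $Y'$ have the same state at $v$'' is definable. Let $s_v(A)$ be the state of $Y_A$ at $v$.

\begin{lem}
\label{rare}
If $U'\subseteq U$ are pieces and $W$ is rare in $U$, then $W\cap U'$ is rare in $U'$. Hence, if $U$ is partitioned into pieces, the profiles of a set on these pieces determine its profile on $U$.
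\end{lem}

\begin{proof}
Given $k$ subsets of $U'$ with the type of $W\cap U'$, we could substitute them into $W$ to get $k$ subsets of $U$ with the type of $W$. This proves the first statement. The second follows by Lemma \ref{comp}(1).
\end{proof}

\begin{lem}
\label{rigid}
Suppose that $A,B\subseteq E$ agree outside $E_v$ and $s_v(A)=s_v(B)$. Then $Y_A$ and $Y_B$ agree on $O_v$, and $s_u(A)=s_u(B)$ for all $u\sqsubseteq v$.
\end{lem}

\begin{proof}
By Lemma \ref{exchange}(3), $Y_A[Y_B/T_v]$ names $B$, so it is equal to $Y_B$. Thus, the two names agree on $O_v$, which is the union of $O_u$ and $T_u\setminus T_v$. They have the same profile on $T_v$, so by Lemma \ref{rare}, they have the same profile on $T_u$.
\end{proof}

Let $\beta$ be an infinite branch, with nodes $v_0=\varepsilon,v_1,v_2,\ldots$. Let $F_\beta$ be the finite set of points with path $\beta$, and let
\[U_n=T_{v_n}\setminus T_{v_{n+1}},\qquad D_n=E_{v_n}\setminus E_{v_{n+1}}.\]
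The sets $U_n$ partition $T$, and the sets $D_n$ partition $E\setminus F_\beta$.

\begin{defn}
The \emph{color} of a set $B\subseteq D_n$ is the set of all triples
\[\big(s_{v_n}(A),\ \text{the profile of $Y_A$ on $U_n$},\ s_{v_{n+1}}(A)\big),\]
where $A\subseteq E$ and $A\cap D_n=B$. The \emph{color sequence} of $A\subseteq E$ is the sequence of colors of the sets $A\cap D_n$.
\end{defn}

For each $n$, the set $\Lambda_n$ of colors of subsets of $D_n$ is finite and non-empty. Let $\Lambda=\prod_n\Lambda_n$, with the product topology. Every element of $\Lambda$ is the color sequence of some subset of $E\setminus F_\beta$. Since we have the full power set, all of these subsets have names. This is what is missing in Example \ref{branches}.

\begin{lem}
\label{borel}
For each $G\subseteq F_\beta$, there is a Borel function $\Phi_G$ on $\Lambda$ such that if $A$ has color sequence $\kappa$ and $A\cap F_\beta=G$, then $\Phi_G(\kappa)=(s_{v_n}(A))_{n\in\omega}$.
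\end{lem}

\begin{proof}
Suppose that $Y\subseteq T$ has profile $q_n$ on $U_n$, for each $n$. By Lemmas \ref{comp} and \ref{rare}, the sequence $(q_n)$ determines, in a Borel way, whether $Y$ is a name, and also the state of $Y$ at each $v_n$. When $Y$ is a name, it determines $\nu(Y)\cap F_\beta$ in a Borel way as well. Indeed, the name $X$ of a point in $F_\beta$ is narrow on $O_{v_{n+1}}$, so $X\cap U_n$ is rare, and $q_n$ records the type of $(X,Y)$ on $U_n$.

Call a sequence $(s_n,q_n)_{n\in\omega}$ \emph{good} for $\kappa\in\Lambda$ if
\begin{enumerate}
\item $(s_n,q_n,s_{n+1})\in\kappa(n)$ for all $n$, and
\item the sets $Y$ with profiles $(q_n)$ are names, have state $s_n$ at $v_n$ for all $n$, and satisfy $\nu(Y)\cap F_\beta=G$.
\end{enumerate}
This is a Borel relation between $\kappa$ and the sequence.

Take any $A$ with color sequence $\kappa$ and $A\cap F_\beta=G$. The states and profiles of $Y_A$ form a good sequence. We claim that there is no other. Let $(s_n,q_n)$ be good. By (1), for each $n$ there is some $A_n$ that agrees with $A$ on $D_n$ and realizes the triple $(s_n,q_n,s_{n+1})$. Let
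\[Y=\bigcup_n\,(Y_{A_n}\cap U_n).\]
By (2), $Y$ is a name with states $(s_n)$, and $\nu(Y)\cap F_\beta=G$. The names $Y$ and $Y_{A_n}$ agree on $U_n$, and they have the same profiles on $O_{v_n}$ and on $T_{v_{n+1}}$. By Lemma \ref{exchange}(1) and (2), $\nu(Y)$ agrees with $A_n$, and hence with $A$, on $D_n$. Therefore, $\nu(Y)=A$. By injectivity, $Y=Y_A$, which proves the claim.

The function taking $\kappa$ to its unique good sequence has Borel graph, so it is Borel. We get $\Phi_G$ by keeping just the states.
\end{proof}

\subsection{Settling a point on its path}

We want to choose, on the path of $a$, a node where the state tells us whether $a$ is in the set being named. We ask this only for sets with a prescribed behavior far out along the path.

\begin{defn}
Let $a$ have infinite path $\beta$, and let $v\in\beta$. A set $B\subseteq E$ is a \emph{$(\beta,v)$-variant} of $A\subseteq E$ if it agrees with $A$ outside $E_v$, and also on $E_u\setminus F_\beta$ for some $u\in\beta$. We say that $a$ is \emph{settled at $v$} if there is some $A$ such that any two $(\beta,v)$-variants $B,B'$ of $A$ with $s_v(B)=s_v(B')$ agree on $a$.
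\end{defn}

This relation is definable without parameters, since we can quantify over subsets of $E$ by quantifying over names.

\begin{lem}
\label{settled}
A point with infinite path is settled at some node of the path. If it is settled at a node, then it is settled at all later nodes of the path.
\end{lem}

\begin{proof}
Let $a$ have path $\beta$. We keep the notation of Lemma \ref{borel}. There is a comeager set $\Omega\subseteq\Lambda$ to which the finitely many functions $\Phi_G$ all have continuous restrictions. The maps that permute the colors in finitely many coordinates form a countable group of homeomorphisms of $\Lambda$. Intersecting the images of $\Omega$ under this group, we may suppose that $\Omega$ is closed under finite changes. Take $\kappa\in\Omega$, and take $A\subseteq E\setminus F_\beta$ with color sequence $\kappa$.

The names $Y_{A\cup G}$, for $G\subseteq F_\beta$, are distinct. For some $n$, their restrictions to $O_{v_n}$ are already distinct. The sets $A\cup G$ agree outside $E_{v_n}$, so by Lemma \ref{rigid}, the states $s_{v_n}(A\cup G)$ are distinct. By continuity, there is some $m\geq n$ such that
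\[\Phi_G(\kappa')(n)=\Phi_G(\kappa)(n)\]
for all $G$ and all $\kappa'\in\Omega$ that agree with $\kappa$ below $m$.

Let $B$ be a $(\beta,v_m)$-variant of $A$. It agrees with $A$ on $D_j$ for $j<m$, and also for all sufficiently large $j$. So, its color sequence is one of these $\kappa'$, and
\[s_{v_n}(B)=s_{v_n}\big(A\cup(B\cap F_\beta)\big).\]
Thus, $s_{v_n}(B)$ determines $B\cap F_\beta$. By Lemma \ref{rigid}, two such variants with the same state at $v_m$ have the same state at $v_n$. Therefore, $A$ witnesses that $a$ is settled at $v_m$.

For the second statement, let $v\sqsubseteq v'$ be on $\beta$. Two $(\beta,v')$-variants of a set are also $(\beta,v)$-variants. If they have the same state at $v'$, then they have the same state at $v$, again by Lemma \ref{rigid}. So, a witness for $v$ also serves for $v'$.
\end{proof}

Different points may have different witnesses. The next proof combines these witnesses, using the fact that different branches eventually separate.

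\begin{lem}
\label{few}
At most $NC2^C$ points are settled at any one node.
\end{lem}

\begin{proof}
Suppose that more are settled at $v$. By Lemma \ref{branch}, we can choose more than $C2^C$ of them with different paths. For each one, choose a witness $A$, and form the set of states
\[\Sigma(A)=\{s_v((A\setminus E_v)\cup B):B\subseteq E_v\}.\]
There are at most $2^C$ such sets. So, for some $n>C$, we have points $a_1,\ldots,a_n$, with different paths $\beta_i$ and with witnesses $A_i$, such that all $\Sigma(A_i)$ are equal.

We claim that for $B\subseteq E_v$, the state $s_v((A_i\setminus E_v)\cup B)$ does not depend on $i$. Let $s$ be its value for $i=1$. Since $s\in\Sigma(A_i)$, some set that agrees with $A_i$ outside $E_v$ has state $s$ at $v$. Applying Lemma \ref{exchange}(3) to the names of this set and of $(A_1\setminus E_v)\cup B$, we get the claim. Call the common state $s(B)$.

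Choose pairwise incomparable nodes $u_i\in\beta_i$ extending $v$. The sets $E_{u_i}$ are disjoint subsets of $E_v$, and $a_i\in E_{u_i}$. For $J\subseteq\{1,\ldots,n\}$, let
\[B_J=\{a_i:i\in J\}\cup\bigcup_{i\leq n}\big((A_i\cap E_{u_i})\setminus\{a_i\}\big).\]
For each $i$, the set $(A_i\setminus E_v)\cup B_J$ is a $(\beta_i,v)$-variant of $A_i$. Hence, if $s(B_J)=s(B_{J'})$, then $J$ and $J'$ agree on every $i$. This gives $2^n$ different states at $v$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It remains to number the points assigned to one node. Their names may be infinite, and a non-empty set of nodes need not have a lexicographically first element, so we cannot compare names at their first difference. Instead, we use substitution once more.

\begin{lem}
\label{number}
For each formula $\varphi(X,x)$ and each $L\in\omega$, there are formulas $\varphi_1(X,x),\ldots,\varphi_L(X,x)$ with the following property. In any tree, if $\varphi(X,v)$ has exactly $n\leq L$ solutions, then $\varphi_1(X,v),\ldots,\varphi_n(X,v)$ define these solutions, one each.
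\end{lem}

\begin{proof}
Let $\mathcal{F}$ be the family of solutions. It is enough to define, uniformly, a non-empty proper subfamily whenever $\mathcal{F}$ is finite and has at least two members. Repeating this at most $L$ times, we isolate one member. We then remove that member and start again.

In this proof, the \emph{type of $X$ at $u$} is the type of $(X,\{v\})$ on $T_u$, for a positive rank large enough to express $\varphi$. Say that $u$ \emph{splits} if the members of $\mathcal{F}$ do not all have the same type at $u$. A node that belongs to one member and not to another splits, since $u$ is marked in $T_u$. Let $M$ be the non-empty set of $\sqsubseteq$-minimal splitting nodes, and let $M^-$ be the set of their proper initial segments.

Fix $X\in\mathcal{F}$. For $u\in M^-$, the members of $\mathcal{F}$ have the same type at $u$, but they do not all agree on $T_u$. So, for a suitable $X'\in\mathcal{F}$, the set $X[X'/T_u]$ is a member of $\mathcal{F}$ that differs from $X$, and does so only within $T_u$. Since $\mathcal{F}$ is finite, $M^-$ has no infinite antichain.

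Walk from the root as follows. At a node of $M$, stop. At a node of $M^-$, move to the leftmost child in $M$ if there is one, and otherwise to the leftmost child in $M^-$. Suppose that the walk is infinite. Then no node on it has a child in $M$, although each has an extension in $M$. Therefore, infinitely many nodes on the walk have a child in $M^-$ that is off the walk. These children form an infinite antichain, which is impossible.

So, the walk stops at a splitting node $u$, which is definable from $v$. Fix an ordering of the finitely many types. The members of $\mathcal{F}$ with the least type at $u$ form the required subfamily.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the path of $a$ is finite, let $p(a)$ be its last node. If the path is infinite, let $p(a)$ be the first node at which $a$ is settled. By Lemma \ref{settled}, $p$ is a total function, and it is definable without parameters. Let $h(v)=|p^{-1}(v)|$.

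Let $Z$ be a zone. If $a$ has infinite path and $p(a)\in Z$, then the path leaves $Z$ through an exit, and by Lemma \ref{settled}, $a$ is settled at that exit. By Lemma \ref{few}, there are at most $NC2^C|\partial Z|$ such points. Adding the bound from Lemma \ref{zones}, we see that $h$ is $K$-sparse for
\[K=C+NC2^C.\]
In particular, $h$ is bounded by $3K+1$, so it is definable.

Since names are unique, the formula ``$X$ names a point $a$ with $p(a)=v$'' has exactly $h(v)$ solutions. Lemma \ref{number} gives a definable bijection between the point names and the pairs $(v,i)$ with $1\leq i\leq h(v)$. Let $Code$ define the composition of this bijection with the injection from Lemma \ref{routing}. The constants and formulas used depend only on the formulas of the interpretation.
\end{proof}

We also get the form of the conjecture that compares interpreting power.

\begin{cor}
For a structure $\A$ and a tree $t$, the following are equivalent.
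\begin{enumerate}
\item Every structure with an injective sets interpretation in $\A$ has one in $t$.
\item $\Pow(\A)$ has an injective sets interpretation in $t$.
\item $\A$ has a point interpretation in $t$.
\end{enumerate}
Moreover, the formulas in (3) can be chosen to depend only on those in (2).
\end{cor}

\begin{proof}
Since $\Pow(\A)$ has an injective sets interpretation in $\A$, (1) implies (2). Given (2), we use $Code$ to transfer the relations of $\A$ from the atoms to the nodes, and we get (3). Given (3), we get (1) by composing interpretations.
\end{proof}

Corollary \ref{automatic} concerns the structure $\Pow(\A)$ itself, while Proposition \ref{width} applies to all models of its theory. For ordinals, we expect that the non-standard models give nothing new.

\begin{conj}
Let $\alpha$ be an ordinal. If some structure elementarily equivalent to $\Pow(\alpha,<)$ is $\omega$-tree-automatic, then $\alpha<\omega^\omega$.
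\end{conj}

\begin{thebibliography}{99}

\bibitem{B99} A.\ Blumensath, \emph{Automatic Structures}, Diploma thesis, RWTH Aachen, 1999.

\bibitem{B01} A.\ Blumensath, \emph{Prefix-recognisable graphs and monadic second-order logic}, Technical Report AIB-2001-06, RWTH Aachen, 2001.

\bibitem{CL} T.\ Colcombet and C.\ L\"{o}ding, Transforming structures by set interpretations, \emph{Log.\ Methods Comput.\ Sci.} 3 (2:4) (2007), 1--36.

\bibitem{D} C.\ Delhomm\'{e}, Automaticit\'{e} des ordinaux et des graphes homog\`{e}nes, \emph{C.\ R.\ Math.\ Acad.\ Sci.\ Paris} 339 (2004), 5--10.

\bibitem{GLN} P.\ Gallot, N.\ Lhote, and L.\ T.\ D.\ Nguy\^{e}n, The structure of polynomial growth for tree automata/transducers and MSO set queries, arXiv:2501.10270.

\bibitem{G} Y.\ Gurevich, Monadic second-order theories, in \emph{Model-Theoretic Logics}, Springer, 1985, 479--506.

\bibitem{GS} Y.\ Gurevich and S.\ Shelah, On the strength of the interpretation method, \emph{J.\ Symb.\ Log.} 54 (1989), 305--323.

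\bibitem{KRB} \L.\ Kaiser, S.\ Rubin, and V.\ B\'{a}r\'{a}ny, Cardinality and counting quantifiers on omega-automatic structures, in \emph{STACS 2008}, 385--396.

\bibitem{Ke} A.\ S.\ Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KSV} J.\ Knight, A.\ Soskova, and S.\ Vatev, Coding in graphs and linear orderings, \emph{J.\ Symb.\ Log.} 85 (2020), 673--690.

\bibitem{KL} D.\ Kuske and M.\ Lohrey, First-order and counting theories of $\omega$-automatic structures, \emph{J.\ Symb.\ Log.} 73 (2008), 129--150.

\bibitem{LS} S.\ Lifsches and S.\ Shelah, Random graphs in the monadic theory of order, \emph{Arch.\ Math.\ Logic} 38 (1999), 273--312.

\bibitem{OS} S.\ Oum and P.\ Seymour, Approximating clique-width and branch-width, \emph{J.\ Combin.\ Theory Ser.\ B} 96 (2006), 514--528.

\bibitem{R69} M.\ O.\ Rabin, Decidability of second-order theories and automata on infinite trees, \emph{Trans.\ Amer.\ Math.\ Soc.} 141 (1969), 1--35.

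\bibitem{R72} M.\ O.\ Rabin, \emph{Automata on Infinite Objects and Church's Problem}, Amer.\ Math.\ Soc., 1972.

\bibitem{Ra} A.\ Rabinovich, Decidability of MSO reparameterization over countable chains, arXiv:2605.18248.

\bibitem{Se} D.\ Seese, The structure of the models of decidable monadic theories of graphs, \emph{Ann.\ Pure Appl.\ Logic} 53 (1991), 169--195.

\bibitem{Sh} S.\ Shelah, The monadic theory of order, \emph{Ann.\ of Math.} 102 (1975), 379--419.

\end{thebibliography}

\end{document}
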